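\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ee}{\mathrm e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\title{Self-similar blow-up for the three-dimensional quantum
Navier--Stokes--Poisson system with far-field vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
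\maketitle

\begin{abstract}
We study the quantum Navier--Stokes--Poisson system on $\R^3$ with
viscosity $\rho$, capillarity $1/\rho$ and pressure $\rho^\gamma$.
Huang and Zhou proved that large strong solutions with far-field vacuum
are global when $1\le\gamma\le3$ and the force is repulsive.
We show that this conclusion already fails for an exponent
$13<\gamma<13.5$. For this exponent and any strength and sign of the force,
there are smooth radial data with positive density and arbitrarily small
mass and energy whose density becomes infinite in finite time.
The singularity is self-similar at the parabolic scale, so that viscosity
and capillarity remain of leading order. Its profile is found by shooting
near the collapsing cavity flow of the Euler equations. The exponent is
located by three polynomial barriers, without computer assistance.
For $1\le\gamma\le3$ we also extend global existence to attractive forces
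and to all data of finite mass with bounded velocity and bounded
$\nabla\log\rho_0$.
\end{abstract}

\section{Introduction}

We ask for which pressure laws a charged quantum fluid of finite mass
remains regular for all time. The density $\rho$, the velocity $u$ and the
potential $V$ satisfy, on $\R^3$,
\begin{subequations}\label{eq:model}
\begin{align}
 \rho_t+\Div(\rho u)&=0,\\
 (\rho u)_t+\Div(\rho u\otimes u)+D\rho^\gamma
 &=\Div(2\rho D_{\rm sym}u)+\Div(\rho D^2\log\rho)-\rho DV,\\
 V&=\vartheta\,(4\pi|\cdot|)^{-1}*\rho .
\end{align}
\end{subequations}
We write $D$ for the spatial gradient and $D_{\rm sym}u$ for the symmetric
part of $Du$. The force is repulsive for $\vartheta>0$ and attractive for
$\vartheta<0$. All initial data will satisfy
\begin{equation}\label{eq:data}
 \rho_0>0,\qquad \rho_0\in L^1,\qquad D\log\rho_0\in L^\infty,\qquad
 u_0\in L^\infty .
\end{equation}
Such a density is bounded and tends to zero at infinity.

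Huang and Zhou \cite[Theorem 1.2]{HZ} proved that \eqref{eq:model} has a
unique global strong solution if $\vartheta>0$, $1\le\gamma\le3$ and, in
addition to \eqref{eq:data},
\begin{equation}\label{eq:HZ}
 \rho_0\in H^3,\quad u_0\in H^2,\quad D^2\log\rho_0\in H^1,\qquad
 D\rho_0^{\gamma-1}\in L^2\ \text{ if }1<\gamma<5/4 .
\end{equation}
Their density is comparable to $\rho_0$ on bounded time intervals.
The exponent $\gamma=3$ is critical for the energy. Since a stiffer pressure
opposes compression more strongly, one may nevertheless hope that the
theorem holds for every $\gamma\ge1$. We prove that it breaks down before
$\gamma=13.5$.

\subsection*{Main result}
Put $v=u+D\log\rho$, $m=\rho v$ and $E=DV$. For smooth positive density,
\eqref{eq:model} is equivalent to
\begin{equation}\label{eq:heat}
 (\partial_t-\Delta)\rho=-\Div m,\qquad
 (\partial_t-\Delta)m=-\Div(m\otimes m/\rho)-D\rho^\gamma-\rho E ;
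\end{equation}
see \cite{J} and \cite[Lemma 2.1]{HZ}.

\begin{definition}[Regular solution]\label{def:regular}
A regular solution on $[0,T)$ is a distributional solution of the Cauchy
problem for \eqref{eq:heat} such that $\rho>0$ and both
$\log(\rho/\rho_0)$ and $v$ are bounded on $[0,S]\times\R^3$ for each $S<T$.
\end{definition}

For all $\gamma\ge1$ and $\vartheta\in\R$, data satisfying \eqref{eq:data}
have a unique maximal regular solution, and it is smooth for $t>0$
(Proposition~\ref{prop:local}). Whatever the value of $\gamma$, a strong
solution in the class of \cite{HZ} is regular. Indeed, in that class $u$
and $D\log\rho$ are bounded and $\Div u\in L^2_tH^2$, so
$\partial_t\log\rho\in L^1_tL^\infty$; see \cite[Section 6]{HZ}.

\begin{theorem}\label{thm:main}
There are an exponent $\gamma\in(13,27/2)$, a smooth positive radial
function $\bar\rho$ and a smooth radial vector field $\bar v\not\equiv0$
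with the following property. For every $\vartheta\in\R$ and every
sufficiently small $T>0$ there are smooth radial data with
\[
 \rho_0>0,\qquad \rho_0(x)=\mathrm{const}\cdot|x|^{-4}\ \text{ for large }|x|,
 \qquad u_0\in C_c^\infty ,
\]
whose regular solution has lifespan $T$. As $t\uparrow T$,
\begin{equation}\label{eq:limit}
 (T-t)^{\frac1{\gamma-1}}\rho\bigl(t,\sqrt{T-t}\,y\bigr)\to\bar\rho(y),
 \qquad \sqrt{T-t}\;v\bigl(t,\sqrt{T-t}\,y\bigr)\to\bar v(y),
\end{equation}
locally uniformly in $y$. Moreover,
\begin{equation}\label{eq:upper}
 \rho(t,x)\le C\bigl(T-t+|x|^2\bigr)^{-\frac1{\gamma-1}}
 \qquad(0\le t<T,\ x\in\R^3).
\end{equation}
The mass and energy of the data tend to zero with $T$.
\end{theorem}

These data satisfy \eqref{eq:data} and \eqref{eq:HZ}. Hence the theorem of
\cite{HZ} cannot be extended to the interval $1\le\gamma<13.5$, even for
radial data of small energy. In the original range of exponents, on the
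other hand, global existence needs neither the sign of the force nor
\eqref{eq:HZ}.

\begin{theorem}\label{thm:global}
Let $1\le\gamma\le3$ and $\vartheta\in\R$. For all data satisfying
\eqref{eq:data}, the regular solution is global.
\end{theorem}

Theorem~\ref{thm:global} follows from a short modification of the estimates
in \cite{HZ}, given in Appendix~\ref{app:local}. The body of the paper proves
Theorem~\ref{thm:main}.

\begin{remark}
The exponent in Theorem~\ref{thm:main} is produced by a topological
argument. We do not prove blow-up for every $\gamma\ge13.5$, and we do not
decide the range $3<\gamma\le13$. The mechanism used here cannot reach
much lower exponents. It requires the inviscid flow to cross its sonic line,
and the crossing points, which are the zeros of the quadratic
\eqref{eq:N}, do not exist for $3<\gamma<7+4\sqrt2=12.65\ldots$
\end{remark}

\subsection*{Relation to earlier work}
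The parabolic form \eqref{eq:heat} was used by J\"ungel \cite{J} to
construct weak solutions. Without the electric field, large strong solutions
in three dimensions were obtained for $\gamma<7/3$ on the torus by Huang,
Meng and Zhang \cite{HMZ}, and for $\gamma<8/3$ on the whole space by Huang,
Gu and Lei \cite{HGL}. Gu, Huang and Lei \cite{GHL} allowed far-field vacuum
in the latter range. For the Poisson system, Huang and Zhou reached
$\gamma=3$ both with a positive background \cite{HZ2} and with far-field
vacuum \cite{HZ}.

Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} constructed imploding
viscous flows from smooth self-similar Euler flows. Their method was
carried over to degenerate viscosities by Chen, Liu and Zhu \cite{CLZ}.
The closest blow-up result is that of Gu and Huang \cite{GH}, who treat
Korteweg fluids with viscosity $\rho^\delta$ for certain $\delta<1/2$ and
$\gamma<1+2/\sqrt3$. In these works the dissipation is a decaying
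perturbation in the similarity variables. Here $\delta=1$, and the profile
solves the full viscous and capillary equations.

The inviscid flow behind our construction is the collapse of an empty
cavity, studied by Hunter \cite{Hunter}, Brushlinskii and Kazhdan \cite{BK}
and Lazarus \cite{Lazarus}; see \cite{JT,Kim} for recent rigorous work.
Its similarity exponent depends on $\gamma$. We look for a profile near
the value of $\gamma$ at which the radius of the cavity shrinks like
$\sqrt{T-t}$. Shooting with two parameters is in the spirit of McLeod and
Serrin \cite{MS}, and the passage of a slightly viscous flow through a sonic
point is a canard phenomenon, as in \cite{CKW}. Truncating a profile and
adjusting finitely many unstable modes is also a known method
\cite{CRS,MRRS}.

\subsection*{Outline of the proof}
The field is of lower order under parabolic scaling, so we first set $E=0$.
Radial self-similar solutions then solve a fourth-order system of ordinary
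differential equations. Its solutions that are smooth at the origin depend
on the central compression rate $a$ and on the square $b$ of the central
sound speed. Two modes grow like a Gaussian at infinity. We fix a small
$a>0$ and remove these modes by choosing $b$ and $\gamma$.

Section~\ref{sec:profile} identifies two invariant regions, which are
entered for small and for large $b$. Solutions that avoid both are called
admissible. In Section~\ref{sec:large} we show that at large radii they
follow the Euler equations while the flow is subsonic. In
Section~\ref{sec:cavity} a momentum identity shows that, as $a\to0$, the
relevant Euler orbit issues from the boundary of a cavity. This orbit
misses the sonic line for $\gamma=13$ and runs into it for $\gamma=27/2$.
Accordingly, the viscous solution leaves a region of decreasing density and
speed through different faces at these two exponents. In
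Section~\ref{sec:shooting} we deduce that for an intermediate exponent it
never leaves, and that it then decays. Section~\ref{sec:proof} restores
finite mass and the electric field.

\subsection*{Notation}
In Sections~\ref{sec:profile}--\ref{sec:proof} we assume
$13\le\gamma\le27/2$ and write
\[
 \alpha=\frac{\gamma-1}2\in\Bigl[6,\frac{25}4\Bigr],\qquad
 \beta=\frac1\alpha,\qquad k=3-\beta\in\Bigl[\frac{17}6,\frac{71}{25}\Bigr].
\]
Constants in Sections~\ref{sec:profile}--\ref{sec:cavity} are uniform in
$\gamma$. A prime is the derivative of a function of one variable.
We write $\|\cdot\|_p$ for the $L^p(\R^3)$ norm and $\ee^{t\Delta}$ for the
heat semigroup. Decimal numbers are exact unless stated otherwise.

\section{The profile equations}\label{sec:profile}

\subsection{Radial self-similar solutions}
In terms of $h=\log\rho$, system \eqref{eq:heat} reads
\begin{equation}\label{eq:hv}
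 \begin{aligned}
 h_t&=\Delta h+|Dh|^2-v\cdot Dh-\Div v,\\
 v_t&=\Delta v-(v-2Dh)\cdot Dv-\gamma\rho^{\gamma-1}Dh-E .
 \end{aligned}
\end{equation}
We take $E=0$ and seek a solution
\[
 \rho=(T-t)^{-\beta/2}\bar\rho(r),\qquad v=(T-t)^{-1/2}\bar v(y),\qquad
 \bar v=-q(r)\frac yr,\qquad y=\frac x{\sqrt{T-t}},\quad r=|y| .
\]
Define
\[
 g=\frac{\bar\rho'}{\bar\rho},\qquad c^2=\gamma\bar\rho^{\gamma-1},\qquad
 Q=\frac{2q}r,\qquad e=q'+Q-\frac\beta2,\qquad X=\frac r2-q-g .
\]
The first equation in \eqref{eq:hv} becomes $g'=(X-2/r)g-e$, and the second
becomes
\begin{equation}\label{eq:e}
 e'=\tfrac12q+(X-g)q'-c^2g .
\end{equation}
Eliminating $q'$, we arrive at
\begin{equation}\label{eq:ode}
 \begin{aligned}
 (c^2)'&=2\alpha gc^2,& rQ'&=2e+\beta-3Q,\\
 g'&=(X-2/r)g-e,\qquad& e'&=(X-g)e-(c^2+\beta-2Q)g+\tfrac r4N(Q),
 \end{aligned}
\end{equation}
where
\begin{equation}\label{eq:N}
 N(Q)=2Q^2-(1+\beta)Q+\beta=2(Q-Q_1)(Q-Q_2).
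\end{equation}
Since $8N(1/4)=9N(1/3)=6\beta-1\le0$, the roots satisfy
$0<Q_1\le1/4$ and $Q_2\ge1/3$.

With $j=g/r$, the vector $z=(c^2,Q,j,e)$ solves a polynomial system
$rz'=F(r^2,z)$, and $D_zF(0,z)$ has eigenvalues $0,0,-3,-3$.
By the theorem of Briot and Bouquet, for $a,b\ge0$ there is a unique even
analytic solution near $r=0$ with
\[
 c^2(0)=b,\qquad Q(0)=a,\qquad e(0)=-3j(0)=(3a-\beta)/2 .
\]
It depends continuously on $(a,b,\gamma)$, and for $b>0$ it defines smooth
$\bar\rho>0$ and $\bar v$. We always take its maximal extension to the
right. It continues as long as $q$ and $g$ stay bounded, because the
equations for $c^2$ and $e$ are linear in these unknowns. Set
\[
 \xi=\frac{2X}r,\qquad G=rg,\qquad Z=\frac{4c^2}{r^2},\qquad
 R=\exp\int_0^rg\,ds,\qquad M=\int_0^rs^2R\,ds .
\]
Thus $\xi+Q+2G/r^2=1$ and $c^2=bR^{2\alpha}$. The flow is subsonic in the
similarity frame when $Z>\xi^2$.

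\begin{lemma}\label{lem:identities}
For $r>0$ we have $X>0$ and
\begin{gather}
 kM=r^3R\xi,\qquad r\xi'=k-3\xi-\xi G,\qquad rZ'=2Z(\alpha G-1),
 \label{eq:mass}\\
 q''+\bigl(\tfrac2r+g-X\bigr)q'=\bigl(\tfrac12+\tfrac2{r^2}\bigr)q-c^2g,
 \label{eq:q}\\
 g''+\bigl(\tfrac2r+g-X\bigr)g'
 =\bigl(\tfrac12+\tfrac2{r^2}+c^2\bigr)g-\tfrac12q-Xq',\label{eq:g}\\
 \frac{4q'}{r^2}+\frac Z\gamma=\xi Q+\frac{4\xi}{krM}\int_0^r
 R\Bigl(2q+\frac{2sc^2}\gamma-\frac{k-1}2s^2q\Bigr)ds .\label{eq:momentum}
\end{gather}
The Bernoulli function $H=\frac{r^2}8(2Q-Q^2-\beta Z)-e$ satisfies $H'=2gq'$.
\end{lemma}

\begin{proof}
From $X'=\frac12-q'-g'$ we get $X'=k/2-(2/r+g)X$. Hence $r^2RX=kM/2$,
which gives \eqref{eq:mass}. Equation \eqref{eq:q} restates \eqref{eq:e}, and
\eqref{eq:g} is the derivative of the equation for $g$. By \eqref{eq:q},
\[
 \bigl[r^2R(q'+c^2/\gamma)-\tfrac k2Mq\bigr]'
 =R\bigl(2q+2rc^2/\gamma-\tfrac{k-1}2r^2q\bigr),
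\]
and integration gives \eqref{eq:momentum}. Finally,
$H=\frac12(rq-q^2-\beta c^2)-e$, so $H'=2gq'$ follows from \eqref{eq:e}.
\end{proof}

\subsection{Two invariant regions}
The signs in \eqref{eq:q} and \eqref{eq:g} single out the regions
\[
 \cA=\{q<0,\ q'<0,\ g>0\},\qquad \cB=\{q>0,\ q'>0,\ g<0,\ g'<0\}.
\]
We call a solution, and its parameters, \emph{admissible} if it enters
neither of them.

\begin{lemma}\label{lem:cones}
The regions $\cA$ and $\cB$ are invariant as $r$ increases. At no radius
$r>0$ does an admissible solution satisfy either of the conditions
\begin{align}
 &q=0,\quad q'\le0,\quad g\ge0,\quad (q',c^2g)\ne(0,0);\label{eq:A0}\\
 &q>0,\quad q'\ge0,\quad g\le0,\quad g'\le0 .\label{eq:B0}
\end{align}
\end{lemma}

\begin{proof}
In $\cA$ the function $q$ decreases. At a first zero of $q'$ we would have
$q''<0$, and at a first zero of $g$ we would have $g'=-e>0$. Both are
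impossible. In $\cB$ the functions $q$ and $-g$ increase. A first zero of
$q'$ would have $q''>0$ by \eqref{eq:q}, and a first zero of $g'$ would have
$g''<0$ by \eqref{eq:g}. The same signs show that the solution enters $\cA$
immediately after \eqref{eq:A0} and $\cB$ immediately after \eqref{eq:B0}.
\end{proof}

The parameters that lead to $\cA$ and to $\cB$ therefore form disjoint
relatively open sets. Both sets are met as $b$ varies.

\begin{lemma}\label{lem:sides}
The solution enters $\cB$ if $a>0=b$, and it enters $\cA$ if $a=0<b$.
There is $b_1$ such that it enters $\cA$ whenever $b\ge b_1$ and
$0\le a\le\beta/6$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:q} is equivalent to
\[
 Q''+(4/r+g-X)Q'=\tfrac12Q(2\xi+Q)-2c^2j .
\]
If $a=0<b$, then $j(0)>0$ and $Q''(0)<0$, so the solution is in $\cA$ for
small $r$. If $a>0=b$, then $Q'>0$, and hence $q,q'>0$. Suppose that
$g\ge0$ throughout. Then $q,g<r/2$, so the solution is global and $Q<1$.
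But $Q''\ge a^2/2-rQ'$ for $r\ge3$, which gives $Q'\ge a^2/(4r)$ for large
$r$, a contradiction. As $g(0)=0$, there is thus a point with $g,g'<0$.

For large $b$, use the variable $s=\sqrt b\,r$ and the unknowns
$(c^2/b,Q,j,e)$. The system depends polynomially on $1/b$. At $1/b=0$ it
gives $Q+2j=\beta/3$ and $j_{ss}+4j_s/s=j$, with $j(0)\ge\beta/12$.
Hence $j$ increases to infinity, and $Q<0$, $Q_s<0$, $j>0$ at some fixed
$s$. These inequalities persist for small $1/b$.
\end{proof}

\section{Admissible solutions at large radii}\label{sec:large}

\subsection{Excluded states}
For large $r$, the unknowns $g$ and $e$ vary on the short scale $1/r$.
This yields further conditions under which a solution must enter $\cA$ or
$\cB$.

\begin{lemma}\label{lem:escape}
For each $\delta\in(0,1)$ there are $K$ and $r_\delta$ such that an
admissible solution satisfies none of the following at any $r_1\ge r_\delta$:
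\begin{enumerate}
\item[(a)] $0\le Q\le1-\delta$, $Z\ge\delta$, $g\ge0$ and $q'\le-K$;
\item[(b)] $Q>0$, $Z\le1/\delta$, $0\le G\le1/\delta$ and $q'\ge K$;
\item[(c)] $g=0$, $e\ge0$, and either $Q\ge9/10$ or $0<Q\le Q_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose first $K$ and then $r_\delta$ large. Note that $q,g,X\le r/2$
whenever $q,g\ge0$, and that $rQ'=2q'-Q$.

(a) Put $p=-q'$. While $q\ge0$, $p>0$ and $g\ge0$, the function $Q$
decreases, $c$ increases, $e\le1$ and
\[
 p'\ge-rp-r/2+c^2g,\qquad g'\ge p-2 .
\]
On $[r_1,r_1+1/r_1]$ this gives $p\ge K/10$ and $g'\ge K/20$. At the end of
that interval, $G\ge K/20$ and $Z\ge\delta/2$. The bound on $G$ persists,
because at $G=K/20$ we have
\[
 rG'=(rX-1)G-r^2e\ge r^2(\delta K/80-1)>0 .
\]
Hence $Z$ increases, $c^2g=rZG/4\ge r$, and $p$ stays above $1/2$.
Therefore $q$ reaches zero with $q'<0$ and $g\ge0$, which is \eqref{eq:A0}.

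(b) Work on $[r_1,r_1+1/r_1]$, as long as $g\ge0$ and $q'\ge K/10$.
The inequality $g'\le rg/2-K/10+1$ shows that $g$ decreases at a rate of
at least $K/20$. Thus $c^2g\le r_1/\delta^2$ and
$q''\ge-rq'-r_1/\delta^2$, so that $q'\ge K/8-\delta^{-2}>K/10$.
Since $g(r_1)\le1/(\delta r_1)$, the function $g$ vanishes within the
interval, and there \eqref{eq:B0} holds.

(c) If $q'(r_1)\ge0$, then \eqref{eq:B0} holds at $r_1$. Otherwise put
$f=-g$, so that
\[
 f'=(X-2/r)f+e,\qquad e'=(X+f)e+(c^2+\beta-2Q)f+rN(Q)/4 .
\]
We have $e>0$ and $0<f=o(e)$ as $r\downarrow r_1$. This is clear if
$e(r_1)>0$. If $e(r_1)=0$, then either $e'(r_1)=r_1N/4>0$, or $Q=Q_1$ and
$e''(r_1)=r_1N'(Q_1)Q'/4>0$.

Consider $r\le r_1+1/3$, as long as $q'<0$ and $e>0$. There $f>0$, $e<1$,
$\beta/2<Q<1$ and $-3\le rQ'\le-\beta/2$. If $Q(r_1)\ge9/10$, it follows
that $N\ge1/2$. If $Q(r_1)\le Q_1$, then $X\ge r/4$ and
$N\ge(Q_1-Q)/6\ge\beta(r-r_1)/(12r)$. In both cases
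$(f/e)'\le1+2(f/e)^2$. Hence $f\le e$ and
\[
 e'\ge(X-2)e+rN/4 .
\]
This keeps $e$ positive, and in both cases it would force $e>1$ before
$r_1+1/3$ when $r_1$ is large. So $q'$ vanishes earlier. At that point
$f'\ge e-2f/r>0$, and \eqref{eq:B0} holds.
\end{proof}

\subsection{The inviscid limit}
Put $W=2e$ and $\zeta=r^2/4$. The last two equations in \eqref{eq:ode} become
\begin{equation}\label{eq:fast}
 G_\zeta=\Bigl(\xi-\frac2{r^2}\Bigr)G-W,\qquad
 W_\zeta=\Bigl(\xi-\frac{2G}{r^2}\Bigr)W
 -\Bigl(Z+\frac{4(\beta-2Q)}{r^2}\Bigr)G+N(Q).
\end{equation}
As long as $Q,Z,G,W$ are bounded, $Q_\zeta$ and $Z_\zeta$ are $O(r^{-2})$.
In the limit $r\to\infty$, \eqref{eq:fast} is therefore a linear system with
constant coefficients and $\xi=1-Q$. It is diagonalized by
\begin{equation}\label{eq:diag}
 L_\pm=W\mp\sqrt Z\,G,\qquad (L_\pm)_\zeta=(\xi\pm\sqrt Z)L_\pm+N(Q).
\end{equation}
Admissibility removes the faster of the two modes.

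\begin{lemma}\label{lem:fast}
Consider admissible solutions and radii $r_n\to\infty$ at which
$(\gamma,Q,Z,G,W)$ converges to a limit with $0<Q<1$ and $Z>0$.
Then the limit satisfies $L_+=-N(Q)/(\xi+\sqrt Z)$.
\end{lemma}

\begin{proof}
On bounded intervals of $\zeta-r_n^2/4$, the solutions converge to a
solution of \eqref{eq:diag}. If the conclusion fails, then along it
$L_+\to\pm\infty$ and $L_-=o(L_+)$. Hence $W\to\pm\infty$ and
$G\to\mp\infty$. Recall that $q'=W/2+\beta/2-Q$ and
$g'=(\xi/2-2/r^2)G-W/2$. For large $n$, the upper sign leads into $\cB$,
and the lower sign contradicts Lemma~\ref{lem:escape}(a).
\end{proof}

In the subsonic region the remaining mode is damped. We obtain the
self-similar Euler equations
\begin{equation}\label{eq:euler}
 \dot\xi=k-3\xi-\xi G,\qquad \dot Z=2Z(\alpha G-1),\qquad
 G=\frac{N(1-\xi)}{Z-\xi^2}=\frac{1-k\xi+2\xi^2}{Z-\xi^2},
\end{equation}
where the dot denotes differentiation in $s=\log r$.

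\begin{lemma}\label{lem:euler-limit}
Let $(\xi,Z)$ solve \eqref{eq:euler} on $[0,s_1]$ with $0<\xi<1$ and
$Z>\xi^2$. Consider admissible solutions with $\gamma_n\to\gamma$, and radii
$r_n\to\infty$ at which $(G_n,W_n)$ is bounded and $(\xi_n,Z_n)$ tends to
$(\xi,Z)(0)$. Then
\[
 (Q_n,\xi_n,Z_n)(r_n\ee^s)\to(1-\xi,\xi,Z)(s),\qquad
 (G_n,W_n)(r_n\ee^s)\to(G,\xi G)(s).
\]
The first limit is uniform on $[0,s_1]$, and the second is locally uniform
on $(0,s_1]$.
\end{lemma}

\begin{proof}
Stop the $n$th solution when $s=s_1$, when $(1-Q_n,Z_n)$ leaves a small
compact neighborhood of the orbit, or when $|L_+|$ or $|L_-|$ reaches a large
constant $K_0$. Up to that point Lemma~\ref{lem:fast} gives
$L_+=-N/(\xi+\sqrt Z)+o(1)$ uniformly. Also $L_-$ satisfies \eqref{eq:diag}
with an error $O(r_n^{-2})$, and $\sqrt Z-\xi$ has a positive lower bound.
Thus neither $|L_+|$ nor $|L_-|$ reaches $K_0$. The coefficients vary at the
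rate $O(r_n^{-2})$ in $\zeta$, so $L_-=N/(\sqrt Z-\xi)+o(1)$ for $s$ bounded
away from zero. Solving for $G$ and $W$ gives $G=N/(Z-\xi^2)+o(1)$ and
$W=\xi G+o(1)$. Gr\"onwall's inequality in \eqref{eq:mass} now proves
convergence up to the stopping point. For large $n$ this point must then be
$s_1$.
\end{proof}

\section{The collapsing cavity}\label{sec:cavity}

\subsection{Barriers for the inviscid flow}
The boundary of a cavity corresponds to the point $\xi=Z=0$ of
\eqref{eq:euler}, which the orbit leaves with slope $\gamma/k$. We compare
nearby orbits with the curves $Z=\xi Y_i(\xi)$, where
\[
 Y_0=\tfrac92-\tfrac{11}2\xi,\qquad Y_1=Y_0+\tfrac7{10}\xi^2,\qquad
 Y_2=5-\tfrac{25}4\xi+\xi^2 .
\]

\begin{lemma}\label{lem:barriers}
Let an orbit of \eqref{eq:euler} start at $\xi=\delta\le1/10$ with
$Y_1(\delta)<Z/\delta<Y_2(\delta)$, and follow it as long as $Z>\xi^2$.
Then $\xi$ increases strictly to $0.68$. At that point $G<0$ and
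$1-\xi^2-\beta Z>0$. Furthermore:
\begin{enumerate}
\item[(i)] If $\gamma=13$, then $\xi$ goes on increasing to a value in
$(3/4,1)$ at which $G>0$.
\item[(ii)] If $\gamma=27/2$, then the orbit continues, with $G<0$ and $\xi$
increasing, to a point at which $\xi<\sqrt Z<0.772$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Z=\xi Y$ we have $\dot\xi=\xi d/(Z-\xi^2)$, where
$d=(k-3\xi)Y-1+\xi^2$. On a curve $Z=\xi Y(\xi)$, the derivative of
$Z-\xi Y(\xi)$ along the flow equals $\xi\cR[Y]/(Z-\xi^2)$, where
\[
 \cR[Y]=2Y\bigl(\alpha-(3\alpha-1)\xi+\gamma\xi^2-\xi Y\bigr)-(\xi Y)'\,d .
\]
For every $\gamma$ in our range,
\[
 \cR[Y_0]=\tfrac98+\tfrac58\xi+\tfrac{13}3\xi^2-11\xi^3
 +Y_0\Bigl[2(\alpha-6)(1-\xi)(1-2\xi)
 -\bigl(k-\tfrac{17}6\bigr)\bigl(\tfrac92-11\xi\bigr)\Bigr].
\]
Here $0\le k-17/6\le1/150$. On $[0,1/2]$ the cubic is at least $9/8$ and
the last term is at least $-0.135$. On $[1/2,0.68]$ the bracket is at least
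$-1/16$. The cubic minus $Y_0/16$ is concave on this interval and exceeds
$0.04$ at both ends. Thus $\cR[Y_0]>0$, and the orbit stays above
$Z=\xi Y_0$ while $\xi\le0.68$. In that region $Z/\xi\ge0.76$ and
\[
 d\ge\tfrac{47}4-\tfrac{349}{12}\xi+\tfrac{35}2\xi^2>0.06 .
\]
Moreover $\dot Z<0$ for large $Z$. Hence the orbit reaches $\xi=0.68$ in
the subsonic region. There $G<0$, since $Q_1<0.32<Q_2$. By
\eqref{eq:euler}, the quantity $\ee^{2s}(1-\xi^2-\beta Z)$ is constant, and
it is positive initially.

(i) For $\gamma=13$,
\[
 6\cR[Y_1]=6.75+3.75\xi-125.2\xi^2+269.65\xi^3-182.49\xi^4+20.58\xi^5 .
\]
Its coefficients in the Bernstein bases of degree five on $[0,1/2]$ and on
$[1/2,3/4]$ are, rounded down,
\[
 (6.75,\ 7.12,\ 4.37,\ 1.85,\ 0.67,\ 0.26),\qquad
 (0.26,\ 0.06,\ 0.06,\ 0.18,\ 0.25,\ 0.03).
\]
So $\cR[Y_1]>0$ on $[0,3/4]$, where also $Y_1\ge0.76875>\xi$. For
$0.68\le\xi\le3/4$ we have $G\le0$ and $\dot\xi\ge k-3\xi>1/2$. The orbit
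therefore crosses $\xi=3/4=1-Q_1$ in the subsonic region, and $G$ becomes
positive.

(ii) For $\gamma=27/2$ and $z=\xi-3/4$,
\[
 \cR[Y_2]=-0.007109375+0.34046875z-7.9925z^2-27.185z^3-27.02z^4+7z^5 .
\]
For $z\le0$ this is negative because $27.185^2<4\cdot7.9925\cdot27.02$.
For $0\le z\le1$ it is negative because the quadratic formed by the first
three terms has negative discriminant. The orbit thus stays below
$Z=\xi Y_2$. As $Y_2(0.772)=0.770984$, the subsonic part of that region ends
at a value of $\xi$ smaller than $0.772$. We have $N(0.226)=-8\cdot10^{-6}$,
so
\begin{equation}\label{eq:Nneg}
 N<0\quad\text{on }[0.226,1/3]\qquad(\gamma=27/2).
\end{equation}
Hence $G<0$, $\dot\xi>1/2$ and $\dot Z<0$ from $\xi=0.68$ onward. The orbit
tends to a point of the sonic line $Z=\xi^2$ with $\xi<0.772$.
\end{proof}

\subsection{Small central compression}
When $a$ is small, the density of an admissible solution rises rapidly
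across a large ball. Almost all the mass of the ball lies near its surface,
so \eqref{eq:momentum} determines the pressure there. No description of the
viscous layer at the surface is needed.

\begin{lemma}\label{lem:cavity}
There are $\delta\in(0,1/10]$ and $r_0>0$ with the following property.
Every sequence of admissible solutions with $0<a_n\to0$ has a subsequence
with $\gamma_n\to\gamma$ and radii $r_n\to\infty$ such that $\xi_n<\delta$
on $[r_0,r_n)$, $\xi_n(r_n)=\delta$, $(G_n,W_n)(r_n)$ is bounded, and
$Z_n(r_n)/\delta$ converges to a number in $(Y_1(\delta),Y_2(\delta))$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:sides} and the openness of $\cA$ give $0<b_n\to0$. For
$a=b=0$ we have $q\equiv0$, and $R$ is Kummer's function
${}_1F_1(\beta/2;3/2;r^2/4)$. Thus $j>0$ and $j\to1/2$, so that $\xi\to0$ at
infinity. Given $\delta\le1/10$, choose $r_0$ such that this solution has
$\xi<\delta$ on $[r_0,\infty)$ for all $\gamma$. Let $[r_0,r_n)$ be the
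maximal interval on which the $n$th solution exists and has $\xi<\delta$.
By continuous dependence, $r_n\to\infty$. We now suppress $n$ on the
solutions.

The first zero of $g$, if there is one, also tends to infinity. It cannot
occur while $\xi\le\delta$, by Lemma~\ref{lem:escape}(c). By \eqref{eq:A0},
$q$ remains positive as long as $g$ does. Thus $0<q,g<r/2$ up to and
including $r_n$, and the solution continues past $r_n$ if $r_n<\infty$.
Since $R$ and $c$ increase, Chebyshev's integral inequality gives
$\int_0^rsR\,ds\le3M/(2r)$. Also $\int_0^r2Rq\,ds\le r^2R/2$. For
$r_0\le r\le r_n$, identity \eqref{eq:momentum} therefore becomes
\begin{equation}\label{eq:balance}
 \frac{4q'}{r^2}+(1-\theta)\frac Z\gamma
 =\xi Q-\frac{2(k-1)}k\,\xi I+O(r^{-2}),\qquad
 I=\frac1{rM}\int_0^rs^2Rq\,ds ,
\end{equation}
with $0\le\theta\le3\delta/k$ and $0\le I\le1/2$.

On this interval $rM'/M=k/\xi\ge k/\delta$. If $r_n=\infty$, then
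$R\ge3M/r^3$ shows that $Z\to\infty$. By \eqref{eq:balance} we would get
$q'\to-\infty$, which contradicts $q>0$. Hence $r_n<\infty$.

From now on $r=r_n$. There $\xi=\delta$ and $\xi'\ge0$, so
$0<G\le k/\delta$ and $Q=1-\delta+o(1)<1-\delta$. Inserting $q=s/2-X-g$
gives
\[
 rMI=\tfrac12rM-\tfrac{k+1}2\int_0^rM\,ds-r^2R+2\int_0^rsR\,ds .
\]
Here $\int_0^rM\,ds\le(r_0+\delta r/k)M$ and $r^2R=kM/(\delta r)$.
Thus $I=1/2+O(\delta)+o(1)$, and
\[
 \frac{4q'}{r^2}+(1-\theta)\frac Z\gamma=\frac\delta k+O(\delta^2)+o(1),
\]
with an absolute constant in $O(\delta^2)$. Let $\delta$ be small.
If $q'\to-\infty$ along a subsequence, then $Z\ge\delta$, contrary to
Lemma~\ref{lem:escape}(a). If $q'\to+\infty$, then $Z\le1$, contrary to
Lemma~\ref{lem:escape}(b) with $\delta/3$ in place of $\delta$. So $W$ is
bounded and $Z/\delta=\gamma/k+O(\delta)+o(1)$. Finally,
$Y_1(0)<4.57<\gamma/k<4.77<Y_2(0)$, and it suffices to fix $\delta$ small
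enough.
\end{proof}

We can now follow every admissible solution with small $a$ into the region
\[
 \cK=\{q>0,\ q'<0,\ g<0,\ \xi<2\}.
\]

\begin{proposition}\label{prop:entry}
For all sufficiently small $a>0$, each admissible solution has a first
radius $\hat r>r_0$ at which $\xi=0.68$. At $\hat r$ it lies in $\cK$ and
satisfies $Q<1/3$ and $H>1$. The radius $\hat r$ is continuous on the set of
admissible $(b,\gamma)$, and it tends to infinity uniformly as $a\to0$.
\end{proposition}

\begin{proof}
It suffices to check the inequalities along a subsequence of an arbitrary
sequence with $a_n\to0$. Apply Lemmas~\ref{lem:cavity}, \ref{lem:barriers}
and~\ref{lem:euler-limit}. They show that $\hat r\ge r_n$ exists, that
$Q(\hat r)\to0.32$, that $G$ and $W$ have negative limits at $\hat r$, and
that $H(\hat r)/\hat r^2$ has a positive limit. In particular
$q'=W/2+\beta/2-Q<0$. Continuity of $\hat r$ follows from
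$\xi'(\hat r)>0$.
\end{proof}

\section{Construction of the profile}\label{sec:shooting}

\subsection{The two types of exit}
Let $a>0$ be small and consider an admissible solution. While it remains in
$\cK$ after $\hat r$, the functions $Q$ and $Z$ decrease, $H$ increases, and
\begin{equation}\label{eq:inK}
 1-\xi\le Q<\tfrac13,\qquad \xi\ge0.68,\qquad r\xi'\ge k-3\xi,\qquad
 -r^2\le G\le0,\qquad W<1 .
\end{equation}
It therefore either stays in $\cK$ on $[\hat r,\infty)$ or reaches
$\partial\cK$ at a first radius $r_*$. We say that the exit is of
\emph{type I} if $g=0$ or $q'=0$ at $r_*$, and of \emph{type II} if $q=0$ or
$\xi=2$ at $r_*$.

\begin{lemma}\label{lem:exit}
No exit is of both types. Immediately after $r_*$ the solution lies outside
the closure of $\cK$.
\end{lemma}

\begin{proof}
Suppose that $q=0$ at $r_*$. Then $q'<0$, since otherwise $H\le\beta/2$.
Hence $g<0$ by \eqref{eq:A0}, and $q$ changes sign. Suppose next that
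$q>0$ and $\xi=2$. Then $G\le-r^2/2$, so $\xi'>0$. If in addition $q'=0$,
then $g'<0$ and \eqref{eq:B0} holds. This proves both assertions for exits
of type II.

Now let $q>0$ and $\xi<2$. If $q'=0$, then $q''>0$ by \eqref{eq:q}.
If $g=0$, we claim that $g'>0$. Otherwise $e=-g'=0$ and
$0\ge g''=-rN(Q)/4$. Since $Q<1/3\le Q_2$, this forces $Q\le Q_1$, which
Lemma~\ref{lem:escape}(c) excludes.
\end{proof}

The two endpoint exponents lead to different types. For $\gamma=27/2$ we
must follow the solution past the sonic line, where
Lemma~\ref{lem:euler-limit} no longer applies.

\begin{lemma}\label{lem:ends}
Let $a>0$ be sufficiently small. Every admissible solution with $\gamma=13$
has an exit of type I. Every admissible solution with $\gamma=27/2$ has an
exit of type II.
\end{lemma}

\begin{proof}
We again argue along subsequences with $a_n\to0$. For $\gamma=13$,
Lemmas~\ref{lem:barriers}(i) and~\ref{lem:euler-limit} show that $g$ becomes
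positive after $\hat r$ while $q>0$ and $\xi<1$. The exit is thus of type I.

Let $\gamma=27/2$, and put $\xi_0=0.772$, $\xi_1=0.773$, $\xi_2=0.774$.
Below, $\eta>0$ is small and independent of $n$. By
Lemmas~\ref{lem:barriers}(ii) and~\ref{lem:euler-limit}, the solution stays
in $\cK$ up to a radius $\tilde r_n\to\infty$ at which $\xi<\xi_0$ and
$\eta\le Z\le\xi_0^2-\eta$. The upper bound on $Z$ persists in $\cK$.
Since $M$ increases and $R=kM/(r^3\xi)$, the function $Z$ also keeps a
positive lower bound, independent of $n$, as long as the solution is in
$\cK$ and $r\le4\tilde r_n$.

\smallskip\noindent\emph{No exit occurs while $\xi\le\xi_2$.}
In this range $r\xi'>1/2$, so $r\le2\tilde r_n$. By \eqref{eq:Nneg} and
\eqref{eq:inK} we have $Q\ge0.226$ and $N(Q)\le-\eta$. An exit with $q'=0$
would have $e=Q-\beta/2>0$, hence $g'<0$, and \eqref{eq:B0} would hold.
An exit with $g=0$ has $W\le0$. Lemma~\ref{lem:escape}(a) then bounds $W$,
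and Lemma~\ref{lem:fast} shows that its limit is positive. This is a
contradiction.

\smallskip\noindent\emph{The pair $(G,W)$ is unbounded on
$\xi_1\le\xi\le\xi_2$.}
Otherwise $r\xi'$ is bounded there, and the length of this range in $\zeta$
tends to infinity. Lemma~\ref{lem:fast} and \eqref{eq:fast} give, uniformly
on it,
\[
 G_\zeta=(\xi-\sqrt Z)G+\frac{N(Q)}{\xi+\sqrt Z}+o(1)\le-\frac\eta2+o(1).
\]
This is incompatible with the boundedness of $G$.

\smallskip\noindent\emph{The exit.}
Put $L=-W-\xi_0G$. Since $W<1$ and $G<0$, we have found radii at most
$2\tilde r_n$ at which $\xi\ge\xi_1$ and $L\to\infty$. In $\cK$ the bound
$\xi\ge\xi_1$ persists. As long as $L\ge0$, \eqref{eq:fast} gives
\[
 L_\zeta=(\xi-\xi_0)L+\Bigl(\xi_0^2-Z-\frac{2W}{r^2}+O(r^{-2})\Bigr)|G|-N(Q)
 \ge(\xi_1-\xi_0)L-1 .
\]
So $L$ increases exponentially in $\zeta$. If the solution stayed in $\cK$
up to $4\tilde r_n$, then $-W\ge L-r^2$ would be exponentially large on
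$[3\tilde r_n,4\tilde r_n]$ and $q$ would become negative. Hence
$r_*\le4\tilde r_n$ and $L(r_*)\to\infty$. If $g(r_*)=0$, then
$q'(r_*)\to-\infty$, contrary to Lemma~\ref{lem:escape}(a). If $q'(r_*)=0$,
then $q>0$ by Lemma~\ref{lem:exit}, $W$ is bounded and $G\to-\infty$. Thus
$g'<0$ and \eqref{eq:B0} holds. The exit must be of type II.
\end{proof}

\subsection{Existence and decay}
The change of type forces a solution that does not exit. The monotonicity
in $\cK$ then determines its behavior at infinity.

\begin{proposition}\label{prop:profile}
For every sufficiently small $a>0$ there are $b>0$ and
$\gamma\in(13,27/2)$ such that the solution of \eqref{eq:ode} is global and
\begin{equation}\label{eq:decay}
 q=O(r^{-1}),\qquad g=-\beta/r+O(r^{-3}),\qquad |q'|+|g'|+c^2=O(r^{-2})
 \qquad(r\to\infty).
\end{equation}
In particular, $r^\beta\bar\rho$ has a positive limit.
\end{proposition}

\begin{proof}
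In the rectangle $\Sigma=[0,b_1]\times[13,27/2]$, let $A$ and $B$ be the sets
of $(b,\gamma)$ that lead to $\cA$ and $\cB$. Suppose that every admissible
solution exits $\cK$. By Proposition~\ref{prop:entry} and
Lemma~\ref{lem:exit}, $r_*$ is continuous on the compact set
$\Sigma\setminus(A\cup B)$. This set is thus the disjoint union of two
closed sets, one for each type. Adjoin the side $\gamma=13$ to the first and
the side $\gamma=27/2$ to the second. By Lemma~\ref{lem:ends}, the resulting
closed sets $\Sigma_1$ and $\Sigma_2$ are still disjoint. The functions
\[
 \operatorname{dist}(\cdot,\Sigma\setminus A)
 -\operatorname{dist}(\cdot,\Sigma\setminus B),\qquad
 \operatorname{dist}(\cdot,\Sigma_1)-\operatorname{dist}(\cdot,\Sigma_2)
\]
have opposite signs on the sides $b=0,b_1$ and on the sides $\gamma=13,27/2$,
respectively; for the first we use Lemma~\ref{lem:sides}. By the
Poincar\'e--Miranda theorem they have a common zero. Such a point is
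admissible and lies in neither $\Sigma_1$ nor $\Sigma_2$, a contradiction.
Hence some admissible solution stays in $\cK$ on $[\hat r,\infty)$.
Lemmas~\ref{lem:sides} and~\ref{lem:ends} give $b>0$ and $13<\gamma<27/2$.

We prove \eqref{eq:decay} for this solution. The functions $q$ and $c$ are
bounded. Put $f=-g>0$ and $z=f-q=X-r/2$. Then
\[
 z'=-\beta/2-2z/r+fX\ge z^2+(r/2-2/r)z-\beta/2 .
\]
If $z\ge1/r$ at a large radius, then $z'\ge z^2$ from there on and $z$ blows
up. Therefore $f\le q+1/r$. By \eqref{eq:q}, the positive function
$\theta=-q'/q$ now satisfies
\[
 \theta'\le(r/2+C)\theta+\theta^2-\tfrac12 .
\]
Let $C_1$ be large. If $\theta\le1/r-C_1/r^2$ at a large radius, this
inequality persists with $\theta'\le-C_1/(4r)$, and $\theta$ becomes
negative. Hence $\theta>1/r-C_1/r^2$ for large $r$, and $q,f=O(1/r)$.

Next, $p=-q'$ is positive and integrable, and \eqref{eq:q} gives
$p'\ge rp/4-C/r$. If $p>4C/r^2$ at a large radius, then $p$ increases
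forever. Thus $p=O(r^{-2})$ and $e=-\beta/2+O(r^{-2})$. The equation for $g$
becomes
\[
 (f-\beta/r)'=\tfrac r2(f-\beta/r)+O(r^{-2}).
\]
Integrating from infinity with the factor $\ee^{-r^2/4}$, we get
$f-\beta/r=O(r^{-3})$ and then $f'=O(r^{-2})$. The assertions on $\bar\rho$
and $c^2$ follow by integrating $g$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\gamma$ and a profile $(\bar\rho,\bar v)$ from
Proposition~\ref{prop:profile}, and write $\bar g=D\log\bar\rho$. For
$0<T\le1$ set $T-t=T\ee^{-\tau}$, $y=x/\sqrt{T-t}$ and
\[
 \rho=(T-t)^{-\beta/2}\bar\rho(y)\ee^{\phi(\tau,y)},\qquad
 v=(T-t)^{-1/2}\bigl(\bar v(y)+\psi(\tau,y)\bigr).
\]
For $i\ge0$ let $\cX_i$ be the space of pairs $U=(\phi,\psi)$ of a radial
function and a radial vector field such that $D\phi$, $\psi$ and their
derivatives up to order $i$ are continuous and vanish at infinity. Its norm is
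\[
 \|U\|_{\cX_i}=|\phi(0)|+\|D\phi\|_{W^{i,\infty}}+\|\psi\|_{W^{i,\infty}} .
\]
Note that $|\phi(y)|\le(1+|y|)\|U\|_{\cX_0}$. Allowing $\phi$ to be
unbounded makes the passage to finite mass a small perturbation.

\smallskip\noindent\emph{The perturbation equation.}
We solve
\begin{equation}\label{eq:U}
 U_\tau=\mathcal L_0U+\mathcal L_1U+\mathcal N(U)+\mathcal F(\tau,U),
\end{equation}
where, with $\phi^\flat=\min(\phi,1)$,
\begin{align*}
 \mathcal L_0U&=\bigl(\Delta\phi-\tfrac12y\cdot D\phi-\Div\psi,\ \
   \Delta\psi-\tfrac12y\cdot D\psi-\tfrac12\psi\bigr),\\
 \mathcal L_1U&=\bigl((2\bar g-\bar v)\cdot D\phi-\bar g\cdot\psi,\ \
   (2\bar g-\bar v)\cdot D\psi+(2D\phi-\psi)\cdot D\bar v
   -c^2(D\phi+2\alpha\phi\bar g)\bigr),\\
 \mathcal N(U)&=\bigl(|D\phi|^2-\psi\cdot D\phi,\ \ (2D\phi-\psi)\cdot D\psi\\
 &\hspace{9em}-c^2(\ee^{2\alpha\phi^\flat}-1)D\phi
   -c^2(\ee^{2\alpha\phi^\flat}-1-2\alpha\phi)\bar g\bigr),\\
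 \mathcal F(\tau,U)&=\Bigl(0,\ \ \vartheta(T-t)^{2-\beta/2}
   \min\bigl\{\mu_\phi(|y|),(T-t)^{-k/2}\bigr\}\frac y{|y|^3}\Bigr),
\end{align*}
and $\mu_\phi(r)=\int_0^rs^2\bar\rho\,\ee^{\phi^\flat}ds$. By Gauss's law,
\eqref{eq:U} coincides with \eqref{eq:hv} provided that
\begin{equation}\label{eq:inactive}
 \phi\le1,\qquad \|\rho(t)\|_1\le4\pi .
\end{equation}
We verify these conditions at the end.

By \eqref{eq:decay}, the functions $(1+r)c^2$ and $(1+r)^2c^2\bar g$ vanish
at infinity. Hence $\mathcal N$ maps $\cX_1$ into $\cX_0$,
$\mathcal N(0)=0$, and
\begin{equation}\label{eq:Nlip}
 \|\mathcal N(U)-\mathcal N(\tilde U)\|_{\cX_0}
 \le C\bigl(\|U\|_{\cX_1}+\|\tilde U\|_{\cX_1}\bigr)\|U-\tilde U\|_{\cX_1}.
\end{equation}
Further, $\mu_\phi\le Cr^3$ and
$|\log(\mu_\phi/\mu_{\tilde\phi})|\le(1+r)\|U-\tilde U\|_{\cX_0}$. We also
have
\[
 (1+r)\min\{r,(T-t)^{-k/2}r^{-2}\}\le2(T-t)^{-k/3},\qquad
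 2-\tfrac\beta2-\tfrac k3=1-\tfrac\beta6>\tfrac12 .
\]
Thus $\mathcal F(\tau,\cdot)$ is bounded and Lipschitz from $\cX_1$ to
$\cX_0$, with both constants at most $C|\vartheta|\sqrt T\,\ee^{-\tau/2}$.

\smallskip\noindent\emph{The linear flow.}
With $\sigma=1-\ee^{-\tau}$, the semigroup of $\mathcal L_0$ is
\[
 S_0(\tau)U(y)=\bigl(\ee^{\sigma\Delta}\phi-\sigma\Div\ee^{\sigma\Delta}\psi,\
 \ee^{-\tau/2}\ee^{\sigma\Delta}\psi\bigr)(\ee^{-\tau/2}y).
\]
It is strongly continuous on each $\cX_i$, and for $\tau\le1$ it maps $\cX_i$
to $\cX_{i+1}$ with norm at most $C\tau^{-1/2}$. After subtraction of the
rank-one operator that evaluates its first component at the origin, its norm
on $\cX_1$ is at most $C\ee^{-\tau/2}$.

The operator $\mathcal L_1$ is bounded from $\cX_1$ to $\cX_0$. By
\eqref{eq:decay} and the Arzel\`a--Ascoli theorem it is compact from $\cX_2$
to $\cX_0$. The Duhamel series therefore defines a semigroup $S(\tau)$ for
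$\mathcal L_0+\mathcal L_1$, with the same smoothing bound from $\cX_0$ to
$\cX_1$. Every term of the series except the first contains a factor
$\mathcal L_1S_0(s)$ with $s>0$, so $S(\tau)-S_0(\tau)$ is compact on
$\cX_1$. It follows that the essential spectral radius of $S(1)$ is at most
$\ee^{-1/2}$.

Choose $\omega\in(0,1/2)$ such that $S(1)$ has no spectrum of modulus
$\ee^{-\omega}$. The spectral projection $P$ for the exterior of this circle
has finite rank. The semigroup is a group on its range, $P$ extends to
$\cX_0$ as $S(-1)PS(1)$, and for some $\eta>0$ and all $\tau>0$,
\begin{equation}\label{eq:dichotomy}
 \begin{gathered}
 \|S(\tau)(1-P)\|_{\cX_i\to\cX_1}
 \le C\bigl(1+\tau^{-(1-i)/2}\bigr)\ee^{-(\omega+\eta)\tau}\quad(i=0,1),\\
 \|S(-\tau)P\|_{\cX_0\to\cX_1}\le C\ee^{(\omega-\eta)\tau}.
 \end{gathered}
\end{equation}
Smooth pairs of compact support are dense in $\cX_1$, because $\phi=o(|y|)$
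for each of its elements. So there is a finite-dimensional space
$\mathcal V$ of such pairs that $P$ maps bijectively onto its range.

\smallskip\noindent\emph{Choice of the data.}
Let $\chi\in C_c^\infty$ be radial, with $0\le\chi\le1$ and $\chi=1$ on the
unit ball. Put $\chi_\Lambda=\chi(\cdot/\Lambda)$ and define
$U_\Lambda=(\phi_\Lambda,\psi_\Lambda)$ by
\[
 \phi_\Lambda(0)=0,\qquad
 D\phi_\Lambda=-(1-\chi_\Lambda)\Bigl(\bar g+\frac{4y}{|y|^2}\Bigr),\qquad
 \psi_\Lambda=D\phi_\Lambda-(1-\chi_\Lambda)(\bar v-\bar g).
\]
For large $\Lambda$, \eqref{eq:decay} gives $\phi_\Lambda\le0$ and
$\|U_\Lambda\|_{\cX_1}\le C/\Lambda$. For every $w\in\mathcal V$, the value
$U(0)=U_\Lambda+w$ corresponds to smooth radial data with
$u_0\in C_c^\infty$ and $\rho_0=\mathrm{const}\cdot|x|^{-4}$ for large $|x|$.

Let $U\in C([0,\infty);\cX_1)$ satisfy
$\sup_\tau\ee^{\omega\tau}\|U(\tau)\|_{\cX_1}\le\varepsilon$, and write
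$\mathcal G(s)=\mathcal N(U(s))+\mathcal F(s,U(s))$. Determine
$w\in\mathcal V$ from $P(U_\Lambda+w)=-\int_0^\infty S(-s)P\mathcal G(s)\,ds$,
and set
\[
 \Phi U(\tau)=S(\tau)(1-P)(U_\Lambda+w)
 +\int_0^\tau S(\tau-s)(1-P)\mathcal G\,ds
 -\int_\tau^\infty S(\tau-s)P\mathcal G\,ds .
\]
By \eqref{eq:Nlip}, \eqref{eq:dichotomy} and the bounds on $\mathcal F$, the
weighted norm of $\Phi U$ and the norm of $w$ are at most
$C(\Lambda^{-1}+\varepsilon^2+|\vartheta|\sqrt T)$. The Lipschitz constant of
$\Phi$ is at most $C(\varepsilon+|\vartheta|\sqrt T)$. We fix $\varepsilon$
small, then $\Lambda$ large, and then take $T$ small. The map $\Phi$ is a
contraction of the ball, and its fixed point is a mild solution of
\eqref{eq:U} with
\begin{equation}\label{eq:small}
 U(0)=U_\Lambda+w,\qquad \|w\|_{\cX_1}\le\varepsilon,\qquad
 \|U(\tau)\|_{\cX_1}\le\varepsilon\ee^{-\omega\tau}.
\end{equation}

\smallskip\noindent\emph{Removal of the truncations.}
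By \eqref{eq:small},
$|\phi_\tau-\Delta\phi+\frac12y\cdot D\phi|\le C\varepsilon\ee^{-\omega\tau}$.
Since $\phi_\Lambda\le0$ and $\mathcal V$ has finite dimension,
$\phi(0,\cdot)\le C\varepsilon$. The heat kernel representation gives
$\phi\le C\varepsilon\le1$, with $C$ independent of $\varepsilon$, $\Lambda$
and $T$.

The first equation in \eqref{eq:hv} has not been modified. For $S<T$, the
functions $v$ and $h_t-\Delta h$ are bounded on $[0,S]\times\R^3$. As
$h(0)$ is Lipschitz, $\log(\rho/\rho_0)$ is bounded there. The first
equation in \eqref{eq:heat} then shows that
\[
 \|\rho(t)\|_1=\|\rho_0\|_1\le C_\Lambda T^{k/2}.
\]
For small $T$ this proves \eqref{eq:inactive}. We have thus constructed the
regular solution on $[0,T)$. The limits \eqref{eq:limit} follow from
\eqref{eq:small}, and they show that $\rho(t,0)\to\infty$, so the lifespan
is $T$. The bound \eqref{eq:upper} follows from $\phi\le1$ and
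$\bar\rho\le C(1+r^2)^{-\beta/2}$. Finally, by scaling,
\[
 \int\bigl(\rho_0|u_0|^2+|D\sqrt{\rho_0}|^2+\rho_0^\gamma\bigr)dx
 =O\bigl(T^{(1-\beta)/2}\bigr),\qquad
 \int\rho_0V(0)\,dx=O\bigl(T^{5/2-\beta}\bigr).\qedhere
\]
\end{proof}

\appendix
\section{Local theory and the range \texorpdfstring{$1\le\gamma\le3$}{1 <= gamma <= 3}}\label{app:local}

\subsection{Existence, uniqueness and continuation}
As in \cite{GHL,HZ}, we measure the unknowns relative to the initial density.

\begin{proposition}\label{prop:local}
Let $\gamma\ge1$ and $\vartheta\in\R$, and assume \eqref{eq:data}. There is a
unique maximal regular solution on an interval $[0,T^*)$. It is smooth for
$t>0$. The functions $v$, $D\log\rho$ and all their derivatives are bounded
on compact subintervals of $(0,T^*)$. If $T^*<\infty$, then $v$ is unbounded
on $[0,T^*)\times\R^3$.
\end{proposition}

\begin{proof}
Write $\|f\|_*=\|f/\rho_0\|_\infty$. Since $\rho_0(x-z)\le\ee^{C|z|}\rho_0(x)$,
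on bounded time intervals we have
\[
 \|\ee^{t\Delta}\rho_0-\rho_0\|_*\le C\sqrt t,\qquad
 \|\ee^{t\Delta}f\|_*+\sqrt t\,\|D\ee^{t\Delta}f\|_*\le C\|f\|_* .
\]
Also $\|E\|_\infty\le C(\|\rho\|_1+\|\rho\|_\infty)\le C\|\rho\|_*$. The maps
$m\otimes m/\rho$, $\rho^\gamma$ and $\rho E$ are therefore bounded and
Lipschitz in $\|\cdot\|_*$ on each set
\[
 K^{-1}\le\rho/\rho_0\le K,\qquad \|m\|_*\le K .
\]
Bounded distributional solutions of \eqref{eq:heat} satisfy Duhamel's
formula. A contraction argument thus gives existence and uniqueness from any
datum in such a set, for a time depending only on $K$ and the fixed
quantities $\rho_0,\gamma,\vartheta$.

On the unit ball about $x_0$, the pair $(\rho,m)/\rho_0(x_0)$ solves a heat
system whose flux and source are bounded uniformly in $x_0$. Interior
H\"older and Schauder estimates, together with elliptic estimates for $E$,
give smoothness and the bounds on derivatives.

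Suppose that $T^*<\infty$ and that $v$ is bounded. Duhamel's formula for
$\rho$ and the singular Gr\"onwall inequality bound $\|\rho\|_*$. By
\eqref{eq:hv}, $h_t-\Delta h\ge-|v|^2/4-\Div v$, so Duhamel's formula also
bounds $h-\log\rho_0$ from below. The solution stays in one of the sets
above and extends beyond $T^*$, a contradiction.
\end{proof}

\subsection{Global existence}
In \cite{HZ} the sign of the force enters the a priori bounds only through
the energy inequality. There the two electric terms can be absorbed.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Suppose that $T^*<\infty$ and fix $t_0\in(0,T^*)$. On compact subintervals
of $[t_0,T^*)$ we have $\rho\le C\rho_0$, and $v$, $Dh$ and their derivatives
are bounded. These are the properties under which the identities and
comparisons of \cite[Sections 3 and 4]{HZ} are derived. Put
\[
 I=\int\rho|Dh|^2dx,\qquad J=\int\rho|D^2h|^2dx,\qquad
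 \mathcal D=\int\rho\bigl(|D_{\rm sym}u|^2+|Dv|^2\bigr)dx .
\]
Let $\Pi=\frac2{\gamma-1}\int\rho^\gamma dx$ for $\gamma>1$ and $\Pi=0$ for
$\gamma=1$. The electric work terms are linear in $\vartheta$. The balances
in \cite[Lemmas 3.1 and 3.2]{HZ} therefore give, for either sign,
\[
 \frac d{dt}\Bigl[\frac12\int\rho\bigl(|u|^2+|v|^2\bigr)dx+\frac I2+\Pi
 +\int\rho V\,dx\Bigr]+\mathcal D\le3\|\rho_0\|_1-\vartheta\|\rho\|_2^2 .
\]
Since $D^2h=D_{\rm sym}v-D_{\rm sym}u$, we have $J\le2\mathcal D$. Mass is
conserved, so $I=-\int\rho\Delta h\,dx\le CJ^{1/2}$. Sobolev's inequality
gives $\|\rho\|_3\le CI$. By interpolation and the
Hardy--Littlewood--Sobolev inequality,
\[
 \Bigl|\int\rho V\,dx\Bigr|\le C\|\rho\|_{6/5}^2\le CI^{1/2},\qquad
 \|\rho\|_2^2\le CI^{3/2}\le C\mathcal D^{3/4}.
\]
Young's inequality now bounds $\sup I$ and $\int J\,dt$ on $[t_0,T^*)$.

The proofs of \cite[Proposition 3.3 and Corollary 3.4]{HZ} establish the
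inequalities $\|\rho\|_\infty^2\le CIJ$ and
$\|E\|_\infty^3\le C\|\rho\|_1\|\rho\|_\infty^2$ at each time. Hence
$\|\rho\|_\infty^2$ and $\|E\|_\infty^3$ are integrable on $[t_0,T^*)$.
The comparisons proving \cite[Propositions 4.3 and 4.5]{HZ} use the field
only through $\|E\|_\infty$. For $\gamma>1$ they show that
$\Theta=|v|+\frac{2\sqrt\gamma}{\gamma-1}\rho^{(\gamma-1)/2}$ satisfies
\[
 \|\Theta(t)\|_\infty\le
 \exp\Bigl(\frac{3\gamma}4\int_{t_0}^t\|\rho\|_\infty^{\gamma-1}ds\Bigr)
 \Bigl(\|\Theta(t_0)\|_\infty+\int_{t_0}^t\|E\|_\infty\,ds\Bigr).
\]
For $\gamma=1$ they bound $\|v(t)\|_\infty$ in terms of $T^*$,
$\|v(t_0)\|_\infty$, $\|Dh(t_0)\|_\infty$ and
$\int_{t_0}^{T^*}\|E\|_\infty^2ds$. As $\gamma-1\le2$, the velocity $v$ is
bounded in both cases. This contradicts Proposition~\ref{prop:local}.
\end{proof}

\end{document}
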